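\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Invariant random subgroups of locally compact full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a non-discrete, compactly generated, minimal topological full group, every non-trivial invariant random subgroup lies between the derived subgroup and the normalizer of a full subgroup of finite co-volume. This extends Zheng's theorem on Neretin groups. Proper subgroups of this kind can occur: Thompson's group $V$ is a cocompact lattice in a non-discrete simple group. We give criteria for their absence, and we also obtain simple groups acting on trees with no non-trivial invariant random subgroups.
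\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable group. An \emph{invariant random subgroup} (IRS) of $G$ is a conjugation invariant Borel probability measure on the Chabauty space $\Sub(G)$ of closed subgroups \cite{AGV}. Examples come from closed normal subgroups, and from \emph{co-finite} subgroups, that is, closed subgroups $F$ such that $G/F$ has an invariant probability measure. For simple Lie groups of higher rank these are the only sources, by the Stuck--Zimmer theorem \cite{SZ}. We say that $G$ has \emph{no non-trivial IRSs} if every IRS is carried by $\{1\}$ and $G$. We call $G$ \emph{rigid} if, for every IRS, almost every subgroup is trivial or contains $G'=[G,G]$.

Write $\mathscr S$ for the class of non-discrete, compactly generated, topologically simple locally compact groups. Neretin groups belong to $\mathscr S$ and have no lattices \cite{BCGM}. Zheng \cite{Z1} proved that they are rigid, as are the coloured Neretin groups of \cite{Led}. Earlier groups without non-trivial IRSs were discrete \cite{DM} or not compactly generated \cite{LM}. Zheng asked how much of the double commutator lemma for IRSs \cite{Z2} survives in non-discrete groups. She also suggested looking for further examples among topological full groups and among the groups acting on trees from \cite{LB}. Since then the cocompact subgroups of Neretin groups have been classified \cite{CLM}, and a general theory of locally compact full groups has been developed \cite{GR}. We are not aware of an earlier extension of the theorem on IRSs.

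Let $X$ be the Cantor set. A group $G$ of homeomorphisms of $X$ is \emph{full} if it contains every homeomorphism that agrees locally with elements of $G$. It is a \emph{locally compact full group} if it also carries a locally compact second countable group topology for which the action is continuous. A clopen set is \emph{proper} if it is neither $\emptyset$ nor $X$, and $G$ is \emph{compressible} if it can move any proper clopen set into any other. Every non-discrete, compactly generated, minimal full group is compressible (Lemma \ref{cg}). In a compressible locally compact full group, $G'$ is open and simple.

\begin{theorem}\label{main}
Let $G$ be a compressible locally compact full group, let $G'\le\Gamma\le G$, and let $\mu$ be an IRS of $\Gamma$. For $\mu$-a.e.\ $H\neq\{1\}$ there is a co-finite subgroup $F$ of $G$, itself full and compressible, such that
\[
[F,F]\le H\le N_G(F).
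\]
If $\mu$ is ergodic, $F$ can be taken from a single conjugacy class. In particular, $G$ is rigid if and only if all its co-finite subgroups contain $G'$, and then $G'$ has no non-trivial IRSs.
\end{theorem}

The quotient $N_G(F)/F$ has finite Haar measure, so it is compact. Thus $F$ determines $H$ up to a subgroup of an abelian-by-compact group. The theorem applies to the whole class $\mathscr A$ of \cite{GR}, whose members are groups $\Gamma$ as above.

The next result gives a local condition that forces $F=G$. For a clopen set $U$, let $R(U)$ be its \emph{rigid stabilizer}, the group of elements acting trivially outside $U$. If $g$ preserves $U$, we regard $g|_U$ as a homeomorphism of $X$ that is trivial outside $U$.

\begin{theorem}\label{indep}
Let $G$ be a compressible locally compact full group. Suppose there are a non-empty clopen set $U$, a compact open subgroup $K$ of $R(U)$, and nested $K$-invariant clopen partitions $\cP_n$ of $U$ with mesh tending to $0$, such that $k|_w\in K$ whenever $k\in K$ preserves a block $w\in\cP_n$. Then $G$ is rigid.
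\end{theorem}

Take a closed group of automorphisms of a regular tree that has Tits' independence property and is compressible on the boundary. Its full group, topologized as in \cite{Led}, satisfies the hypothesis, with $U$ the boundary of a half-tree and $\cP_n$ given by the levels. The main theorem of \cite{Z1} is the case of the Burger--Mozes groups. The hypothesis also holds for all the groups ${\rm AAut}_D(T_{d,k})$ of \cite{CDM}.

For groups built from self-similar groups there is an exact criterion. Let $K$ be a closed self-similar group acting on the rooted $d$-ary tree, with level stabilizers $K_n$, and assume $K_{m+1}=K_m^d$ for some $m$. Let $V_d(K)$ be the locally compact full group generated by $K$ and the Higman--Thompson group $V_d$. Definitions are recalled in Section \ref{sec:ss}.

\begin{theorem}\label{criterion}
The group $V_d(K)$ fails to be rigid if and only if there are a transitive $K/K_m$-set $Z$ with $|Z|>1$ and a $K$-equivariant map $Z^d\to Z$ whose fibres are the $K_m$-orbits. If $K$ is the closure of the first Grigorchuk group, then $V_2(K)$ has no non-trivial IRSs.
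\end{theorem}

The criterion is a finite computation in $K/K_{m+1}$. The last group in the theorem is the completion of R\"over's group \cite{Rov} studied in \cite{BEW}. One might expect every simple full group in $\mathscr S$ to behave in the same way. This is false, so the subgroup $F$ in Theorem \ref{main} cannot be replaced by $G$.

\begin{theorem}\label{lattice}
Thompson's group $V$ is a cocompact lattice in a group in $\mathscr S$, namely the derived subgroup of some $V_2(K)$. The group $V_6$ is a cocompact lattice in a simple full group $V_6(K)\in\mathscr S$.
\end{theorem}

Our method also confirms Zheng's suggestion about trees. For $D\le\Alt(d)$, let $G(D,\Alt(d))$ be the group of automorphisms of the legally coloured $d$-regular tree whose local actions all lie in $\Alt(d)$, and all but finitely many in $D$. It was introduced by Le Boudec \cite{LB}, who showed that it is compactly generated and that some groups of this kind have no lattices.

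\begin{theorem}\label{tree}
Let $D\le\Alt(d)$ be transitive with point stabilizers of order $s$, where $1<s^5<d$. Then the type-preserving subgroup of $G(D,\Alt(d))$ has no non-trivial IRSs.
\end{theorem}

This subgroup belongs to $\mathscr S$. For instance, $D$ can be dihedral when $d\ge33$ and $d\equiv1\bmod4$.

The main step towards Theorem \ref{main} is the following.

\begin{proposition}\label{small}
Let $G$ be a compressible locally compact full group and $\mu$ a $G'$-invariant probability measure on $\Sub(G)$. Then $\mu$-a.e.\ $H\ne\{1\}$ contains a non-trivial element supported in a proper clopen set.
\end{proposition}

As in \cite{BCGM,Z1}, the proof looks for large alternating groups in finite sub-quotients. We use the symmetric groups permuting $N$ translates of a wandering set, in place of the levels of a tree. Controlling the errors on these translates has a cost exponential in $N$, whatever the compact open subgroups of $G$ look like, and $N!$ outgrows this cost. We need neither the Praeger--Saxl bound nor any result on IRSs of countable groups.

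We do not know whether $F$ in Theorem \ref{main} is always cocompact; it is for the groups $V_d(K)$. We also do not treat full groups that preserve a measure on $X$, such as the locally elliptic groups of \cite[Proposition 1.2]{Z1}.

\subsection*{Organization of the paper}
Section \ref{sec:two} contains two general lemmas and Section \ref{sec:pre} the preliminaries on full groups. Section \ref{sec:main} deduces Theorem \ref{main} from Proposition \ref{small}, which is proved in Section \ref{sec:small}. Theorem \ref{indep} is proved in Section \ref{sec:anti}, Theorems \ref{criterion} and \ref{lattice} in Section \ref{sec:ss}, and Theorem \ref{tree} in Section \ref{sec:tree}.

\section{Two lemmas for IRSs of totally disconnected groups}\label{sec:two}

Groups act on the left and $[a,b]=aba^{-1}b^{-1}$. In this section $G$ is a totally disconnected, locally compact, second countable group acting faithfully and continuously on $X$, and $H$ is a random closed subgroup with law $\mu$. The two lemmas are modelled on the subgroup index and conjugacy class size lemmas of \cite[Section 2]{Z1}.

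For the first, let $h\in G$ and let $U$ be a clopen set disjoint from $U^-=h^{-1}U$. Suppose that
\begin{equation}\label{K}
K=K_U\times h^{-1}K_Uh\times J,\qquad K_U\le R(U),\quad J\le R\big(X\setminus(U\cup U^-)\big),
\end{equation}
is a compact open subgroup with $p=\mu(H\cap hK\ne\emptyset)>0$. Write $k(S)$ for the number of conjugacy classes of a finite group $S$.

\begin{lemma}[Finite subgroup lemma]\label{finite}
Let $B\le K_U$ and $J_0\le J$ be open subgroups. Let $S\le R(U)$ be a finite group that preserves $\mu$, normalizes $B$ and meets $B$ trivially. With probability at least $p/2$, the group $H$ contains an element mapping $U^-$ onto $U$, and there are $v\in K_U$ and $A\le S$ such that
\[
[S:A]\le k(S)\,(2/p)^4\,[K_U:B]^8\,[J:J_0]^4
\]
and $H$ meets $sB\times h^{-1}v^{-1}Bvh\times J_0$ for every $s\in A$.
\end{lemma}

For the second, let $W$ be a clopen set whose stabilizer is $R(W)\times R(X\setminus W)$. Let $P_W(H)\le R(W)$ be the closure of $\{g|_W:g\in H,\ gW=W\}$.

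\begin{lemma}[Projection lemma]\label{proj}
Let $V$ be a translate of $W$ disjoint from $W$. Suppose that every $r\in R(V)$ agrees on $W\cup V$ with an element of $G$ that preserves $\mu$. Then $P_W(H)$ is co-finite in $R(W)$ for almost every $H$ that contains an element mapping $W$ onto $V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{finite}]
For each $\pi\in S$, the group $H$ meets $\pi hK\pi^{-1}$ with probability $p$. So with probability at least $p/2$ this happens for at least $p|S|/2$ elements $\pi$. Fix such an $H$, and for these $\pi$ choose $h_\pi=\pi hk_\pi\pi^{-1}\in H$ with $k_\pi=(u_\pi,h^{-1}v_\pi h,j_\pi)\in K$. Each $h_\pi$ maps $U^-$ onto $U$. The cosets $u_\pi B$, $Bv_\pi=Bv$ and $j_\pi J_0$ are constant on a set $\mathcal D$ of these $\pi$ with
\[
|S|/|\mathcal D|\le(2/p)\,[K_U:B]^2\,[J:J_0].
\]
For $\pi,\rho\in\mathcal D$ the element $h^{-1}\pi^{-1}\rho h$ lies in $R(U^-)$. Hence
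\[
h_\pi^{-1}h_\rho=\big(\pi u_\pi^{-1}u_\rho\rho^{-1},\ h^{-1}v_\pi^{-1}\pi^{-1}\rho v_\rho h,\ j_\pi^{-1}j_\rho\big)
\]
belongs to the group $M=SB\times h^{-1}v^{-1}SBvh\times J_0$. Its image under the natural homomorphism $M\to S\times S$ is $f(\pi,\rho)=(\pi\rho^{-1},\pi^{-1}\rho)$.

Now $f(\pi,\rho)=f(\pi',\rho')$ exactly when $\pi^{-1}\rho=\pi'^{-1}\rho'$ and this element commutes with $\pi^{-1}\pi'$. There are $|S|^2k(S)$ such quadruples in $S^4$. By Cauchy--Schwarz, $|f(\mathcal D^2)|\ge|\mathcal D|^4/(|S|^2k(S))$. So the image of $H\cap M$ has index at most $k(S)(|S|/|\mathcal D|)^4$ in $S\times S$. Take $A$ to be its intersection with $S\times\{1\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{proj}]
Choose $\theta\in G$ with $\theta W=V$, and condition on $H$ containing an element that maps $W$ onto $V$. The closure $C(H)$ of $\{(\theta^{-1}g)|_W:g\in H,\ gW=V\}$ is a left coset of $P=P_W(H)$. Both $C$ and $P$ are Borel functions of $H$, since each meets a given open subset of $R(W)$ exactly when $H$ meets a corresponding open subset of $G$.

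For $r\in R(W)$, conjugation by an element agreeing with $\theta r\theta^{-1}$ on $W\cup V$ takes $(P,C)$ to $(P,rC)$. So almost surely the conditional law of $C$ given $P$ is a probability measure on $R(W)/P$ invariant under a countable dense subgroup of $R(W)$. By continuity it is invariant under $R(W)$.
\end{proof}

\section{Preliminaries on full groups}\label{sec:pre}

The facts in this section are essentially known, see \cite{CRW,GR,Nek}. Let $G$ be full. A \emph{$G$-map} is a homeomorphism between clopen sets that agrees locally with elements of $G$. If its domain and range are disjoint, it defines a \emph{swap} in $G$, the involution that extends it and fixes all other points. A \emph{$3$-cycle} is an element $c$ of order $3$ supported on a disjoint union $W\sqcup cW\sqcup c^2W$ of clopen sets; it is a commutator of two swaps. An element is \emph{small} if it is supported in a proper clopen set. We often use that a union of boundedly many clopen sets of sufficiently small diameter is not all of $X$.

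\begin{lemma}\label{alg}
Let $G$ be full and compressible.
\begin{enumerate}
\item Every $G$-map between proper clopen sets extends to an element of $G'$.
\item $G$ is generated by its small elements, and $G'$ by the $3$-cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi,\psi$ be $G$-maps on $U$ whose images are disjoint and have proper union $Z$. Let $\tau$ be the swap defined by $\psi\varphi^{-1}$, and choose $t\in G$ with $tZ\cap Z=\emptyset$. Then $[\tau,t]\varphi=\psi$. Any two $G$-maps on $U$ with proper images are joined by three such steps, through two maps with tiny images.

(2) Any $g\ne1$ agrees with a small swap $\tau$ on some non-empty clopen set, and then $\tau g$ is small. The $3$-cycles generate a normal subgroup $A\le G'$. A product of two $3$-cycles can move any proper clopen set into any other. So any two small elements have $A$-conjugates with disjoint supports, and $G/A$ is abelian.
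\end{proof}

By (2) and \cite[Theorem 4.1]{Nek}, which says that the $3$-cycles of a minimal full group generate a simple group, $G'$ is simple.

Now let $G$ be a locally compact full group. Stabilizers of clopen sets are open, so $G$ is totally disconnected. For a clopen partition $\{U_i\}$, the open mapping theorem shows that the open subgroup $\prod R(U_i)$ has the product topology. It follows that conjugation by a $G$-map $U\to V$ is an isomorphism of topological groups $R(U)\to R(V)$.

\begin{lemma}\label{wander}
Let $G$ be compressible, $U$ proper, and $K_U$ a compact open subgroup of $R(U)$. There are $g\in R(U)$ and pairwise disjoint non-empty clopen sets $W_i=g^iW_0\subset U$, $i\ge0$, such that the groups $L_i=K_U\cap R(W_i)$ tend to $1$ and satisfy $L_i=g^iL_0g^{-i}$. Moreover, $G'$ is open.
\end{lemma}

\begin{proof}
Take a non-empty clopen $U_1\subsetneq U$. Lemma \ref{alg} gives $g\in R(U)$ with $gU_1\subsetneq U_1$. Put $W_0=U_1\setminus gU_1$. Suppose that $k_j\in L_{i_j}$, with $i_j\to\infty$, converge to some $k\ne1$. A clopen set moved off itself by $k$ then lies in $W_{i_j}$ for all large $j$, which is impossible. As $K_U$ is compact, $L_i\to1$. So $L_i\le gK_Ug^{-1}\cap g^{-1}K_Ug$ for large $i$, which gives $gL_ig^{-1}=L_{i+1}$. Replace $W_0$ by a later $W_i$.

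For $k\in L_0$ the product $k_\infty=\prod_{i\ge0}g^ikg^{-i}$ converges, and $k=[k_\infty,g]$. So $G'\cap R(W_0)$ is open in $R(W_0)$. Since $X$ is a disjoint union of two clopen sets that can be moved into $W_0$, the group $G'$ is open.
\end{proof}

\begin{lemma}\label{cg}
If $G$ is non-discrete, compactly generated and minimal, then it is compressible.
\end{lemma}

\begin{proof}
Let $K$ be a compact open subgroup and $\Sigma$ a compact symmetric generating set. The group $K^\circ=K\cap\bigcap_{s\in\Sigma}s^{-1}Ks$ is open. Choose a $K$-invariant clopen partition $\cP$ with at least two blocks, so fine that every element of $K$ preserving all blocks lies in $K^\circ$.

Let $V$ be a non-empty clopen set. If $R(V)$ were discrete, then by minimality $X$ would be partitioned into sets with discrete rigid stabilizers, and $G$ would be discrete. So there is $1\ne k\in K\cap R(V)$. Using swaps we can move finitely many distinct points into prescribed open sets. Hence some conjugate of $k$ sends two points of one block into different blocks, and so lies outside $K$. Conjugating one generator at a time, we find a conjugate $gkg^{-1}\in K\setminus K^\circ$. It moves a block $P$ off itself, so $g^{-1}P\subset V$.

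As $V$ shrinks to a point, some block $P$ occurs infinitely often. By minimality this $P$ can be moved into every non-empty clopen set. Finitely many translates of $P$ cover $X$, so there are $G$-maps from $X$ into every non-empty clopen set. Two swaps now move any proper clopen set into any other.
\end{proof}

\section{Proof of Theorem \ref{main} given Proposition \ref{small}}\label{sec:main}

Since $\Gamma$ is open, $\mu$ is a $G'$-invariant measure on $\Sub(G)$. Following \cite{BEH}, call $H$ \emph{vigorous} if, for all clopen sets $B\subsetneq A\subsetneq X$ and $\emptyset\ne C\subset A$, some $h\in H\cap R(A)$ satisfies $hB\subset C$.

\begin{lemma}\label{vig}
Almost every $H\ne\{1\}$ is vigorous.
\end{lemma}

\begin{proof}
Consider triples $t=(A,B,C)$ of proper clopen sets such that $B$ and $C$ are disjoint and $B\cup C\subsetneq A$. Let $E_t$ be the event that $hB\subset C$ for some $h\in H\cap R(A)$. It grows when $A$ or $C$ grows, and when $B$ shrinks.

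Given $t$ and $t_1=(A_1,B_1,C_1)$, choose $G$-maps from $B_1$ into $B$, from $X\setminus A_1$ into $X\setminus A$, and from $C$ into $C_1$. The inverses of the first two, together with the third, form a $G$-map between proper clopen sets. Extend it to $g\in G'$. Then $gA\subset A_1$, $gB\supset B_1$ and $gC\subset C_1$, so $\mu(E_t)\le\mu(E_{t_1})$. Thus all the events $E_t$ have the same probability.

Consequently, enlarging or shrinking one entry of $t$ changes $E_t$ only by a null set. Any two triples are joined by such moves: make all six sets tiny, with $B,C,B_1,C_1$ disjoint, enlarge $A$ and $A_1$ to a common set, and pass through $B\cup B_1$ and $C\cup C_1$. So all the $E_t$ agree almost surely. By Proposition \ref{small}, almost every $H\ne\{1\}$ lies in one of them, and hence in all. To move a general $B\subsetneq A$ into $C$, first move it into a tiny subset of $A\setminus B$.
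\end{proof}

Let $F_0(H)$ be the set of homeomorphisms that agree locally with small elements of $H$, and let $F(H)$ be its closure in $G$. The next lemma is close to the description of simple vigorous groups in \cite{BEH}.

\begin{lemma}\label{sandwich}
If $H$ is closed and vigorous, then $F=F(H)$ is a compressible full group and $[F,F]\le H\le N_G(F)$.
\end{lemma}

\begin{proof}
Let $h\in H\cap R(Z)$ with $Z$ proper. Let $U\subset Z$ be a non-empty clopen set, put $M=U\cup hU$, and let $C$ be a non-empty clopen set disjoint from $M$. Choose $t\in H\cap R(X\setminus M)$ with $t(Z\setminus M)\subset C$. Then $tht^{-1}\in H$ agrees with $h$ on $U$ and is supported in $U\cup hU\cup C$.

So the germ of a small element of $H$ is realized by an element of $H$ supported in a union of three tiny sets. A product of two such elements is small. Hence $F_0=F_0(H)$ is a group. It is full by definition, and compressible because $H$ is vigorous.

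Let $c\in F_0$ be a $3$-cycle on $W\sqcup cW\sqcup c^2W$. By the first paragraph, $W$ has a clopen partition into sets $U$ for which there are $a,b\in H$ that agree on $U$ with $c$ and $c^2$ respectively, and are supported in $U\cup cU\cup C_a$ and $U\cup c^2U\cup C_b$. Here $C_a$ and $C_b$ can be chosen so that these two sets meet exactly in $U$. Then $[a,b]$ is the restriction of $c$ to $U\cup cU\cup c^2U$. So $c\in H$, and Lemma \ref{alg} gives $[F_0,F_0]\le H$. Taking closures, $[F,F]\le H$. Clearly $H$ normalizes $F$.

Finally, suppose $g$ agrees with $f_i\in F$ on the blocks $U_i$ of a clopen partition. Choose $e_{i,n}\to1$ preserving $U_i$ with $f_ie_{i,n}\in F_0$. The elements $g\prod_ie_{i,n}|_{U_i}$ lie in $F_0$ and tend to $g$. So $F$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\mu(\{1\})=0$. The set $\{(H,g):g\in F_0(H)\}$ is $\sigma$-compact. Hence $\{H:F(H)\cap O\ne\emptyset\}$ is Borel for every open $O$, and $H\mapsto F(H)$ is a Borel equivariant map. The law of $F=F(H)$ is therefore $G'$-invariant.

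Apply Lemma \ref{proj} to this law, for each of the countably many pairs $W,V$ with proper union. Its hypothesis holds by Lemma \ref{alg}. Since $F$ is full, $P_W(F)=F\cap R(W)$. Since $F$ is compressible, it maps each proper $W$ onto some such $V$. So almost surely $F\cap R(W)$ is co-finite in $R(W)$ for all proper $W$. Now choose an $F$-map from $X$ onto a proper set $W$. Conjugation by it is an isomorphism $G\to R(W)$ that carries $F$ onto $F\cap R(W)$. Hence $F$ is co-finite in $G$.

The conjugacy class of $F$ thus carries a unique $G$-invariant probability measure $\lambda_F$. The set of pairs $(F,\lambda)$, with $\lambda$ invariant and carried by the class of $F$, is Borel, so $\lambda_F$ is a Borel function of $F$. If $\mu$ is ergodic, this function is almost surely constant, and so is the class of $F$.

A full subgroup containing $G'$ equals $G$, by Lemma \ref{alg}. So if all co-finite subgroups contain $G'$, then $F=G$ and $H\ge G'$. Conversely, every co-finite subgroup gives an IRS. It is not the trivial subgroup, because a compressible group preserves no probability measure on $X$ and so is not compact.
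\end{proof}

\section{Elements with small support}\label{sec:small}

We need one fact about symmetric groups. Its proof is a variant of Bochert's argument \cite{Boc}.

\begin{lemma}\label{bochert}
If $A\le\Sym(N)$ has index at most $b^N$, then $A\ge\Alt(\Omega)$ for some set $\Omega$ with $|\Omega|\ge N/(2eb^2)$.
\end{lemma}

\begin{proof}
The group generated by the $3$-cycles in $A$ is the product of the alternating groups of its orbits. Let $r$ be the largest size of an orbit. Partition the points into sets $I_1,\dots,I_r$, each meeting every orbit at most once. Then $A^*=A\cap\prod\Sym(I_j)$ contains no $3$-cycle.

Let $T$ be a largest set that supports no non-trivial element of $A^*$, and put $t=|T|$. If $t<N/2$, the complement of $T$ supports some $1\ne a\in A^*$. If $a$ moves $x$, then $T\cup\{x\}$ supports some $1\ne a_1\in A^*$. The supports of $a$ and $a_1$ meet exactly in $x$, so $[a,a_1]$ is a $3$-cycle, a contradiction. Hence $t\ge N/2$. As $A$ meets $\prod\Sym(T\cap I_j)$ trivially,
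\[
b^N\ge\prod_j|T\cap I_j|!\ge t!/r^t\ge(t/er)^t.
\]
Therefore $r\ge t/(eb^2)\ge N/(2eb^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
The set of subgroups for which the conclusion fails is invariant, and we can condition on it. So it suffices to assume $\mu(\{1\})=0$ and to find a non-trivial small element with positive probability.

Take $h\ne1$ in a subgroup that belongs to the support of $\mu$. Choose a proper $U$ disjoint from $h^{-1}U$, and $K$ as in (\ref{K}); then $p>0$. Take $g$, $W_i$, $L_i$ from Lemma \ref{wander}. A finitary permutation $\pi$ of $\{0,1,\dots\}$ defines an element of $R(U)$ by $g^ix\mapsto g^{\pi(i)}x$ for $x\in W_0$. This element conjugates $L_i$ to $L_{\pi(i)}$, and it lies in $G'$ if $\pi$ is even. Put $L=L_0L_1L_2$ and $\sigma=(0\,1\,2)$. We show that $H$ meets $\sigma L$ with positive probability.

\emph{The cost is exponential.} Let $K^{[n]}$ be the group of $k\in K_U$ that preserve $W_i$ and satisfy $k|_{W_i}\in L_i$ for all $i<n$. It contains $\bigcap_{i<n}g^iK^{[1]}g^{-i}$. Hence $[K_U:K^{[n]}]\le a^n$, where $a$ is the larger of $[K_U:K^{[1]}]$ and $[K^{[1]}:K^{[1]}\cap gK^{[1]}g^{-1}]$.

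\emph{Finding $3$-cycles.} Let $O_U\le K_U$ and $O_J\le J$ be open normal subgroups, and put
\[
O^-=h^{-1}O_Uh\times O_J,\qquad O=O_U\times O^-.
\]
Choose $M\ge3$ with $L_i\le O_U$ for $i\ge M$. For large $N$ put $I=\{M,\dots,M+N-1\}$ and
\[
B=K^{[M+N]}\cap O_U,\qquad B^+=K^{[M+N]}\cap LO_U .
\]
The group $B$ is the direct product of the $L_i$, $i\in I$, and a group acting trivially on these $W_i$. So it is normalized by $\Sym(I)$. In the same way $B^+$ is normalized by $\Sym(I\cup\{0,1,2\})$.

Apply Lemma \ref{finite} with $S=\Alt(I)$ and $J_0=O_J$. We have $k(S)\le2^N$ and $[K_U:B]\le a^{M+N}[K_U:O_U]$. So for $N$ large, depending on $O$, the subgroup $A$ has index at most $(3a^8)^N$ in $\Sym(I)$. By Lemma \ref{bochert} it contains $\Alt(\Omega)$ with $|\Omega|\ge\varepsilon N$, where $\varepsilon=1/(18ea^{16})$ does not depend on $O$. Also $v^{-1}Bv\le O_U$, since $O_U$ is normal in $K_U$. Thus, with probability at least $p/2$, the group $H$ meets $(i\,j\,l)B^+O^-$ for a proportion at least $\varepsilon^3/2$ of the triples of distinct $i,j,l\in I$. Some fixed triple therefore works with probability at least $\delta=p\varepsilon^3/4$.

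\emph{Removing the errors.} Conjugate by an even permutation of $I\cup\{0,1,2\}$ that takes this triple to $(0,1,2)$. It normalizes $B^+O^-\le LO$, so
\[
\mu(H\cap\sigma LO\ne\emptyset)\ge\delta .
\]
Let $O$ decrease to $\{1\}$. Since $\delta$ does not depend on $O$, compactness gives $\mu(H\cap\sigma L\ne\emptyset)\ge\delta$. The elements of $\sigma L$ are non-trivial and supported in $U$.
\end{proof}

\section{Co-finite subgroups and anti-concentration}\label{sec:anti}

Let $G$ be a compressible locally compact full group and $F$ a co-finite subgroup, and let $\nu$ be the invariant probability measure on $G/F$. Orbits of open subgroups have positive measure. Say that a Borel set $T\subset G/F$ is \emph{located in} a clopen set $w$ if it is $R(X\setminus w)$-invariant.

\begin{lemma}\label{ind}
Sets located in pairwise disjoint clopen sets with proper union are independent.
\end{lemma}

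\begin{proof}
By induction it suffices to treat two sets $T_1,T_2$, located in $w_1,w_2$. For a $G$-map $\varphi$ on $w_2$ with proper image, put $T^\varphi=gT_2$, where $g\in G$ is any extension of $\varphi$. By Lemma \ref{alg}, $\nu(T^\varphi\cap T^\psi)$ takes a single value $\kappa$ on pairs whose images are disjoint with proper union.

Let $\varphi_1,\varphi_2,\dots$ have pairwise disjoint images inside a proper clopen set $Z$. The averages $\frac1n\sum_{j\le n}\mathbf 1_{T^{\varphi_j}}$ then form a Cauchy sequence in $L^2(\nu)$, with a limit $\xi$ such that $\|\xi\|^2=\kappa$. Two sequences in disjoint sets $Z,Z_1$ with proper union have limits with inner product $\kappa$, so these limits are equal. Passing through tiny sets, we see that $\xi$ does not depend on the sequence at all. So $\xi$ is $G$-invariant, and hence equal to the constant $\nu(T_2)$.

Take $Z$ disjoint from $w_1$ with $Z\cup w_1$ proper. By Lemma \ref{alg} again, $\nu(T_1\cap T^{\varphi_j})=\nu(T_1\cap T_2)$ for every $j$. Averaging gives $\nu(T_1\cap T_2)=\nu(T_1)\nu(T_2)$.
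\end{proof}

\begin{lemma}\label{anti}
Let $U$ be proper and $K$ a compact open subgroup of $R(U)$. There is a constant $C$ with the following property. If $\cP$ is a $K$-invariant clopen partition of $U$, and $T_w$ is located in $w\in\cP$ with $kT_w=T_{kw}$ for all $k\in K$, then
\[
\sum_{w\in\cP}\nu(T_w)(1-\nu(T_w))\le C.
\]
\end{lemma}

\begin{proof}
Fix an orbit of $K\times R(X\setminus U)$, of measure $\alpha>0$. The function $\sum_w\mathbf 1_{T_w}$ is constant on it. By Lemma \ref{ind} this function is a sum of independent Bernoulli variables, and its variance $\sigma^2$ is the sum to be bounded. Its characteristic function has modulus at most $\exp(-2\sigma^2\sin^2(t/2))$. Fourier inversion shows that it takes each value with probability at most $1/\sigma$. So $C=\alpha^{-2}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
By Theorem \ref{main} it suffices to show that a co-finite, full, compressible subgroup $F$ equals $G$. Replacing $U$ by a block, we may assume that $U$ is proper.

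For $w\in\cP_n$ put $G_w=(K\cap R(w))\times R(X\setminus w)$, and let $q_w$ be the largest measure of a $G_w$-orbit on $G/F$. Adding orbits one at a time, we find a $G_w$-invariant set $T_w$ with measure between $(1-q_w)/2$ and $(1+q_w)/2$. By hypothesis $G_w$ contains the stabilizer of $w$ in $K$, so these sets can be chosen with $kT_w=T_{kw}$. Lemma \ref{anti} gives $\sum_{w\in\cP_n}(1-q_w)\le4C$.

Take more than $12C$ disjoint non-empty clopen subsets of $U$. For large $n$ each is a union of blocks. One of them, $U_1$, satisfies $\sum_{w\subset U_1}(1-q_w)\le1/3$ for infinitely many $n$, and we keep only these $n$. Choose a largest $G_w$-orbit for each $w\subset U_1$. The intersection of these orbits has measure at least $2/3$.

We claim that this intersection lies in one orbit of
\[
M_n=K_n\times R(X\setminus U_1),\qquad K_n=\prod_{w\subset U_1}(K\cap R(w)).
\]
Let $gF$ and $g_1F$ belong to it. For each $w$ there is $l_w\in K\cap R(w)$ such that $g_1^{-1}l_wg$ agrees on $g^{-1}w$ with an element of $F$. Put $l=\prod l_w$. By Lemma \ref{alg} for $F$, the element $g_1^{-1}lg$ agrees on $g^{-1}U_1$ with some $f\in F$. Then $g_1f\in lR(X\setminus U_1)g$, which proves the claim.

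The groups $M_n$ decrease, so their orbits of measure at least $2/3$ are nested and have a common point. After conjugating $F$, we may assume that this is the base point. Put $\Lambda=F\cap R(U_1)$. As $F$ is full, the orbit of the base point under $R(U_1)\times R(X\setminus U_1)$ maps equivariantly onto $R(U_1)/\Lambda$. For the resulting invariant probability measure, $K_n\Lambda/\Lambda$ has measure at least $2/3$. The compact groups $K_n$ decrease to $\{1\}$, so the homogeneous space $R(U_1)/\Lambda$ has an atom of mass at least $2/3$. It is therefore a single point, and $R(U_1)\le F$. Since $F$ is compressible, it contains all small elements, and $F=G$.
\end{proof}

\section{Full groups of self-similar groups}\label{sec:ss}

Let $X=\{0,\dots,d-1\}^{\mathbb N}$, the boundary of the tree of finite words. For an automorphism $k$ of this tree, the \emph{section} $k|_v$ at a word $v$ is defined by $k(v\xi)=k(v)\,k|_v(\xi)$. The \emph{label} $\alpha_k(v)\in\Sym(d)$ is the action of $k|_v$ on the first letter. Write $s_v(\xi)=v\xi$ and $k^{(v)}=s_vks_v^{-1}$, extended by the identity outside $vX$.

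Let $K$ be a closed group of tree automorphisms that is \emph{self-similar}, meaning closed under taking sections. We assume that the first-level sections identify $K_{m+1}$ with all of $K_m^d$. Then $K_{m+n}=K_m^{d^n}$ for every $n$. The group $G=V_d(K)$ consists of the homeomorphisms given by $u_i\xi\mapsto v_ik_i(\xi)$, where $\{u_iX\}$ and $\{v_iX\}$ are finite partitions of $X$ and $k_i\in K$. Those with all $k_i=1$ form $V_d$. Declaring $K$ to be open makes $G$ a compressible locally compact full group. If $K$ acts on a set $Y$, then it acts on $Y^d$ by
\[
(ky)_{k(x)}=k|_x\,y_x .
\]

\begin{lemma}\label{JT}
Let $F\ne G$ be co-finite, full and compressible. Then $K$ is transitive on $Y=G/F$, and there is a $K$-equivariant bijection $Y\to Y^d$.
\end{lemma}

\begin{proof}
Let $T$ be an orbit of the open subgroup $G_0=K^{(0)}\times R(X\setminus0X)$ on $G/F$. For a word $v$, let $T_v$ be the image of $T$ under any element of $G$ that extends $s_{0v}s_0^{-1}$. Then $T_v$ is located in $0vX$, and $k^{(0)}T_v=T_{k(v)}$ for $k\in K$. Lemma \ref{anti} gives $d^n\nu(T)(1-\nu(T))\le C$ for all $n$. So $\nu(T)=1$ and $G_0$ is transitive on $G/F$.

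Let $\mathcal E$ be the set of $G$-maps from $X$ onto proper clopen sets. Let $K$ act on $Y_0=F\backslash\mathcal E$ by $k[\varphi]=[\varphi k^{-1}]$. By Lemma \ref{alg}, $\mathcal E=Gs_0$, so the $K$-orbits on $Y_0$ correspond to $F\backslash G/G_0$. Hence $K$ is transitive on $Y_0$. Fix an $F$-map $\varphi_0\in\mathcal E$. The map $gF\mapsto[\varphi_0g^{-1}]$ is well defined by Lemma \ref{alg} for $F$, injective because $F$ is full, and $K$-equivariant. So it identifies $Y$ with $Y_0$.

The map $[\varphi]\mapsto([\varphi s_x])_x$ from $Y_0$ to $Y_0^d$ is $K$-equivariant. It is injective by Lemma \ref{alg} for $F$. It is surjective because any $d$ classes have representatives with tiny disjoint images, and these can be glued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose $G$ is not rigid. Theorem \ref{main} provides $F$, and hence $Y$, as in Lemma \ref{JT}. Put $Z=K_m\backslash Y$, a transitive $K/K_m$-set. Then $K_{m+1}\backslash Y=Z^d$, and the quotient map $Z^d\to Z$ is equivariant with the $K_m$-orbits as fibres. If $Z$ were a point, every $K_{m+n}$ would be transitive on $Y\cong Y^{d^n}$, and $Y$ would be a point.

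Conversely, let $f:Z^d\to Z$ be as in the statement. Let $Y$ be the compact space of families $(z_v)$ of points of $Z$, indexed by all words, such that $z_v=f((z_{vx})_x)$ for every $v$. The group $K$ acts on $Y$ by $(kz)_{k(v)}=k|_vz_v$, and restriction to subtrees gives an equivariant homeomorphism $Y\cong Y^d$. The fibres of the surjection $Z^{d^{n+1}}\to Z^{d^n}$ are orbits of $K_{m+n}$. So $K$ is transitive on each level, and hence on $Y$. Its unique invariant probability measure $\nu$ on $Y$ corresponds to $\nu^d$ on $Y^d$.

Let $g\in G$ be given by $(u_i,v_i,k_i)$. Identify $Y$ with a product of copies of itself, once through the words $u_i$ and once through the words $v_i$. Let $g$ send the coordinate $y$ at $u_i$ to the coordinate $k_iy$ at $v_i$. By equivariance this is unchanged when the partitions are refined. It defines a continuous transitive action of $G$ that preserves $\nu$. A $3$-cycle of cylinders acts non-trivially, so the point stabilizers are co-finite and do not contain the normal subgroup $G'$. Thus $G$ is not rigid.

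Now let $K$ be the closure of the Grigorchuk group, which satisfies $K_4=K_3^2$ \cite{Gri}. It is topologically generated by the transposition $\mathsf a$ of the first letter and by $\mathsf b=(\mathsf a,\mathsf c)$, $\mathsf c=(\mathsf a,\mathsf d)$, $\mathsf d=(1,\mathsf b)$, where $\mathsf{bcd}=1$. R\"over's group is simple \cite{Rov} and dense in $G$, and $G'$ is open, so $G=G'$. Suppose $G$ is not rigid, and take $Y$ from Lemma \ref{JT}.

Let $E$ be the set of non-zero continuous homomorphisms $\phi:K\to\mathbb F_2$ for which there is $u:Y\to\mathbb F_2$ with $u(ky)=\phi(k)+u(y)$. It is non-empty, because $K$ is a pro-$2$ group and the point stabilizers are proper closed subgroups. For $\phi\in E$, the non-constant function $u(y_0)+u(y_1)$ on $Y^2\cong Y$ shows that $\phi^*(k)=\phi(k|_0)+\phi(k|_1)$ belongs to $E$. We have $\phi^*(\mathsf a)=0$. On homomorphisms vanishing at $\mathsf a$, the operation $*$ permutes the values at $\mathsf b,\mathsf c,\mathsf d$ cyclically. So some $\phi\in E$ has $\phi(\mathsf a)=\phi(\mathsf c)=0$ and $\phi(\mathsf b)=\phi(\mathsf d)=1$.

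Applying $u$ in each coordinate maps $Y\cong Y^4$ onto $\mathbb F_2^4$. Hence the action $(kz)_{k(v)}=\phi(k|_v)+z_v$ of $K$ on $\mathbb F_2^4$ is transitive. In this action $\mathsf d$ is trivial, and for $z=(z_{00},z_{01},z_{10},z_{11})$,
\[
\mathsf az=(z_{10},z_{11},z_{00},z_{01}),\qquad \mathsf bz=\mathsf cz=(z_{01},z_{00},z_{10},z_{11}+1).
\]
The orbit of $0000$ is $\{0000,0001,0100,1001,0110,1011,1110,1111\}$, which has only eight points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Consider the following two sets of tree automorphisms, where the conditions are imposed at every word $v$:
\begin{itemize}
\item[(i)] $d=2$, and $\alpha_k(v)=\alpha_k(v0)+\alpha_k(v1)$ in $\Sym(2)=\mathbb Z/2$;
\item[(ii)] $d=6$, and $\alpha_k(v)=\alpha_k(v0)\in\Alt(\{1,\dots,5\})$.
\end{itemize}
The rule $\alpha_{kl}(v)=\alpha_k(l(v))\alpha_l(v)$ shows that each is a group $K$. It is closed and self-similar, and $K_2=K_1^d$. It is non-trivial, since it contains an element with a constant non-trivial label along $0^\infty$ and trivial labels elsewhere. In both cases the first-level sections can be chosen freely and determine the label at the root. So $k\mapsto(k|_x)_x$ is a bijection $K\to K^d$. In particular $K$ is infinite and $G=V_d(K)$ is non-discrete.

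By induction, $k\mapsto(k|_{u_i})_i$ is a bijection onto a power of $K$, for every finite partition $\{u_iX\}$. Thus for $g\in G$ given by $(u_i,v_i,k_i)$ there is $k\in K$ with $k|_{u_i}=k_i$, and then $gk^{-1}\in V_d$. Also, an element of $V_d\cap K$ has trivial sections on some level, so it is trivial. Hence
\[
G=V_dK,\qquad V_d\cap K=\{1\},
\]
and $V_d$ is a cocompact lattice in $G$. For even $d$ the group $V_d$ is finitely generated and simple \cite{Hig}. It is therefore a cocompact lattice in the open simple subgroup $G'$, and $G'\in\mathscr S$.

It remains to see that $G=G'$ in case (ii). The homomorphism $K\to G/G'$ given by $k\mapsto k^{(v)}G'$ does not depend on the non-empty word $v$. Taking $v$ long and using that $G'$ is open, we see that it kills $K_1$. It is then trivial, because $K/K_1=\Alt(5)$ is perfect. The elements $k^{(v)}$ and the group $V_6$ generate $G$, so $G=G'$.
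\end{proof}

\section{Groups with almost prescribed local action}\label{sec:tree}

Let $G$ be the group in Theorem \ref{tree}, acting on the boundary $X$ of the tree. We identify half-trees with their sets of ends. The stabilizer of a half-tree $W$ is $R(W)\times R(X\setminus W)$. The group generated by all the $R(W)$ thus contains the edge stabilizers. So it is transitive on the edges at each vertex, and it equals $G$.

Put $m=d-1\ge s^5$ and $S=\Alt(m)$, and let $S_0\le S$ be a point stabilizer of $D$. Using elements of $D$ to number the children of each vertex, we identify $R(W)$ with the group of automorphisms of the rooted $m$-ary tree whose labels all lie in $S$, and all but finitely many in $S_0$. Let $M_n$ be the compact open subgroup in which the labels on levels $\ge n$ lie in $S_0$. Put $K_W=M_0$, and let $K_n$ be the kernel of the action of $M_n$ on level $n$. For a vertex $v$ of $W$, write $R(v)$ for the rigid stabilizer of the half-tree below $v$.

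Let $\Pi$ be the set of primes dividing $s$, so that $K_W$ is pro-$\Pi$. The $\Pi$-part of $|S|$ is at most $\prod_{q\in\Pi}q^{m/(q-1)}\le s^m$. From $m!\ge(m/e)^m$ and $m\ge s^5$ we get
\begin{equation}\label{size}
|S|>2^ms^{m+16}.
\end{equation}

\begin{lemma}\label{code}
A subgroup $Q\le S^N$ that fails to contain $b$ of the factors has index at least $m^{b/2}$.
\end{lemma}

\begin{proof}
Let $Q_i^-$ and $Q_i^+$ be the projections to the $i$-th factor of the subgroups of $Q$ supported on $\{1,\dots,i\}$ and $\{i,\dots,N\}$. Then $|Q|=\prod|Q_i^-|=\prod|Q_i^+|$. If $Q_i^-=Q_i^+=S$, then taking commutators shows that $Q$ contains the $i$-th factor. Otherwise one of the two has index at least $m$.
\end{proof}

\begin{lemma}\label{cofin}
If $P$ is co-finite in $R(W)$, then every half-tree in $W$ has a vertex $v$ with $R(v)\le P$.
\end{lemma}

\begin{proof}
Call a vertex $v$ of level $n$ \emph{good} if $P\cap R(v)\cap M_{n+1}$ induces $S$ on its children. Let $b_n$ be the number of vertices of level $n$ that are not good. Let $Q_n\le S^{m^n}$ be the group of level $n$ labels of those elements of $P\cap M_{n+1}$ that fix level $n$ pointwise. If $Q_n$ contains the factor at $v$, then $v$ is good. Indeed, the preimage of this factor lies in the product of $R(v)\cap M_{n+1}$ and a pro-$\Pi$ group, while $S$ is simple and not a $\Pi$-group.

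By Lemma \ref{code}, the image of $P\cap M_{n+1}$ in $M_{n+1}/K_{n+1}$ therefore has index at least $m^{b_n/2}$. On the other hand, $P\cap K_W\cap R(v)$ induces $S_0$ at every good $v$. So the image of $P\cap K_W$ in $K_W/K_{n+1}$ has index at most $s^{b_0+\dots+b_n}$. These two indices count the $K_{n+1}$-orbits in the $M_{n+1}$-orbit and in the $K_W$-orbit of the base point of $R(W)/P$. All these $K_{n+1}$-orbits have the same measure. If $\alpha>0$ is the measure of the $K_W$-orbit, then
\[
m^{b_n/2}\le\alpha^{-1}s^{b_0+\dots+b_n}.
\]
Since $m\ge s^4$, this gives $b_n=O(2^n)$, so $\sum b_nm^{-n}<\infty$. By Borel--Cantelli, along a uniformly random ray almost surely all vertices from some point on are good. So every half-tree in $W$ has a vertex $v$ at which a ray of good vertices starts.

All descendants of such a $v$ are good. Indeed, if this holds on levels less than $n$, then $P\cap M_n$ is transitive on the descendants of $v$ on level $n$. It preserves goodness on that level, and one of these vertices is good. It follows that $R(v)\cap M_n\subset PK_n$ for all large $n$. As $P$ is closed, $R(v)\le P$.
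\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $\mu$ be an IRS with $\mu(\{1\})=0$. Take $h\ne1$ in a subgroup in its support, and a half-tree $W$ disjoint from $h^{-1}W$. Let $J$ be the group of elements that are trivial on these two half-trees and have all local actions in $D$. Then $J$ is pro-$\Pi$, and (\ref{K}) holds with $U=W$ and $p>0$.

Put $N=m^n$. Apply Lemma \ref{finite} to the group $S^N$ of elements with trivial labels off level $n$, with $B=K_{n+1}$ and $J_0=J$. We have $k(S^N)\le2^{mN}$ and $[K_W:B]\le s^{2N}$. By (\ref{size}), $|A|>s^{mN}$ for large $n$, so $A$ is not a $\Pi$-group. Thus $H$ has a closed subgroup that is not pro-$\Pi$ and lies in the product of $R(W)$ and a pro-$\Pi$ group. Hence, with positive probability, $H\cap R(W)\ne\{1\}$ and $H$ has an element mapping $W$ onto $h^{-1}W$.

For almost every such $H$, the group $P=P_W(H)$ is co-finite by Lemma \ref{proj}, and it normalizes $H\cap R(W)$. Take $1\ne g\in H\cap R(W)$. Lemma \ref{cofin} gives a vertex $v$ with $R(v)\le P$ whose half-tree is moved off itself by $g$. For $a,b\in R(v)$ we get $[a,b]=[[a,g],b]\in H$. The elements with finitely many non-trivial labels form a dense perfect subgroup of $R(v)$, so $R(v)\le H$.

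For a half-tree $w$, let $E_w$ be the event $R(w)\le H$. We have shown that $\bigcup_wE_w$ has positive probability. Conditioning on its complement, which is invariant, shows that it has probability $1$. Any half-tree can be moved into any other, so all the $E_w$ have the same probability. Hence $E_w$ and $E_{w_1}$ agree almost surely when $w\subset w_1$. Any two half-trees are joined by a chain of inclusions, so all the $E_w$ have probability $1$. Therefore $H=G$ almost surely.
\end{proof}

\begin{thebibliography}{BCGM}
\bibitem[AGV]{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. 163 (2014).
\bibitem[BCGM]{BCGM} U. Bader, P.-E. Caprace, T. Gelander and S. Mozes, \emph{Simple groups without lattices}, Bull. Lond. Math. Soc. 44 (2012).
\bibitem[BEW]{BEW} Y. Barnea, M. Ershov and T. Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. 363 (2011).
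\bibitem[BEH]{BEH} C. Bleak, L. Elliott and J. Hyde, \emph{Sufficient conditions for a group of homeomorphisms of the Cantor set to be two-generated}, arXiv:2008.04791.
\bibitem[Boc]{Boc} A. Bochert, \emph{Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann}, Math. Ann. 33 (1889).
\bibitem[CDM]{CDM} P.-E. Caprace and T. De Medts, \emph{Simple locally compact groups acting on trees and their germs of automorphisms}, Transform. Groups 16 (2011).
\bibitem[CLM]{CLM} P.-E. Caprace, A. Le Boudec and N. Matte Bon, \emph{Piecewise strongly proximal actions, free boundaries and the Neretin groups}, arXiv:2107.07765.
\bibitem[CRW]{CRW} P.-E. Caprace, C. Reid and G. Willis, \emph{Locally normal subgroups of totally disconnected groups. Part II}, Forum Math. Sigma 5 (2017).
\bibitem[DM]{DM} A. Dudko and K. Medynets, \emph{Finite factor representations of Higman--Thompson groups}, Groups Geom. Dyn. 8 (2014).
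\bibitem[GR]{GR} A. Garrido and C. Reid, \emph{Locally compact piecewise full groups of homeomorphisms}, arXiv:2501.00908.
\bibitem[Gri]{Gri} R. Grigorchuk, \emph{Solved and unsolved problems around one group}, Progr. Math. 248, Birkh\"auser, 2005.
\bibitem[Hig]{Hig} G. Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.
\bibitem[LB]{LB} A. Le Boudec, \emph{Groups acting on trees with almost prescribed local action}, Comment. Math. Helv. 91 (2016).
\bibitem[LM]{LM} A. Le Boudec and N. Matte Bon, \emph{Locally compact groups whose ergodic or minimal actions are all free}, arXiv:1709.06733.
\bibitem[Led]{Led} W. Lederle, \emph{Coloured Neretin groups}, Groups Geom. Dyn. 13 (2019).
\bibitem[Nek]{Nek} V. Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems 39 (2019).
\bibitem[R\"ov]{Rov} C. R\"over, \emph{Constructing finitely presented simple groups that contain Grigorchuk groups}, J. Algebra 220 (1999).
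\bibitem[SZ]{SZ} G. Stuck and R. Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. 139 (1994).
\bibitem[Z1]{Z1} T. Zheng, \emph{Neretin groups admit no non-trivial invariant random subgroups}, arXiv:1905.07605.
\bibitem[Z2]{Z2} T. Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.
\end{thebibliography}

\end{document}
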